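\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\Q{\mathbf{Q}}\def\R{\mathbf{R}}\def\C{\mathbf{C}}
\def\qb{\overline{\Q}}
\def\p{\mathfrak{p}}
\def\EE{\mathbf{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Small points, discriminants and tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext{MSC 2020: 11G50 (11R29, 11H50, 14G40).}
\footnotetext{\textbf{Keywords}: Weil height, Northcott's theorem, root
discriminant, hermitian adelic bundle, tensor product, Siegel field,
Minkowski--Hlawka theorem, shattered sets.}

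\begin{abstract}
Let $S$ be a finite set of algebraic numbers of Weil height at most $B\ge1$,
generating a field of degree $d$ and root discriminant $\delta$. We prove that
$\log|S|\cdot\log\delta\le c\,dB^2$ for an absolute constant $c$, and that this
is optimal up to the value of $c$. It follows that the fields of a family have
exponentially many generators of bounded height if and only if their root
discriminants are bounded. We also obtain the order of magnitude of Ellenberg's
exponent. The same method gives a Minkowski--Hlawka theorem for arbitrary
algebraic extensions of $\Q$, and with it new fields over which Siegel's lemma
fails. The proofs rest on the tensor product of the conjugates of a point.
\end{abstract}
\maketitle

\section{Introduction}

This article compares two measures of the size of a number field: its
discriminant, and the number of its elements of small height. We show that they
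are tied by one inequality, which is uniform in the degree and optimal up to a
constant. We then apply the method to Siegel's lemma over infinite extensions
of $\Q$.

For a number field $K$ of degree $d$ and discriminant $D_K$, let
$\delta_K=|D_K|^{1/d}$ be the root discriminant. Geometry of numbers over $K$
produces small vectors and small algebraic numbers at the cost of a power of
$\delta_K$. Over $\qb$ this cost disappears, by the theorems of Roy and Thunder
\cite{RT2} and of Zhang \cite{Zh}. Gaudron and R\'emond \cite{GR1} proved that
Zhang's bound has the right order in the dimension, and used it to estimate
minima and slopes of tensor products. (The conjecture of Bost behind that work
is now a theorem of Chen and Yuan \cite{CY}.) Here we use tensor products in the
opposite direction, to show that an abundance of small points forces a small
discriminant.

Let $h$ be the absolute logarithmic Weil height. The two ends of the scale are
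classical. At the lower end, Silverman's inequality \cite{Si} says that a
generator $x$ of $K\ne\Q$ satisfies
$h(x)\ge(\log\delta_K-\log d)/(2d-2)$. At the upper end, Schanuel's theorem
\cite{Sc} says that $K$ has asymptotically $C_Ke^{2dB}$ elements of height at
most $B$, as $B\to\infty$. Loher and Masser \cite{LM} proved the upper bound
$O(d\log d)\,e^{2dB}$ for all $B$, in which the discriminant does not appear.
Our main result covers the range between these two ends.

\begin{theo}\label{main}
Let $B\ge1$ and let $S$ be a non-empty finite set of algebraic numbers of height
at most $B$. If $K=\Q(S)$ has degree $d$, then
$$\log|S|\cdot\log\delta_K\le c_1\,d\,B^2,\qquad c_1=3\cdot10^{13}.$$
\end{theo}

We have not tried to make $c_1$ small. Let $N'_K(X)$ be the number of generators
of $K\ne\Q$ whose relative height $e^{dh(x)}$ is at most $X$. The theorem gives
\begin{equation}\label{prim}
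N'_K(X)\le\exp\left(c_1\frac{(\log X)^2}{\log|D_K|}\right)\qquad(X\ge e^d).
\end{equation}
Thus, for $X=|D_K|^t$, Schanuel's exponent $2$ is replaced by $c_1t$, whatever
the degree. Counts of generators with an explicit dependence on the field go
back to Widmer \cite{W1}, but we know of no earlier bound with this property.

The order of magnitude in Theorem~\ref{main} cannot be improved, either in fixed
degree or at fixed height.

\begin{theo}\label{opt}
In each of the following cases, $K$ is generated by a set $S$ of numbers of
height at most $B$ such that $\log|S|\cdot\log\delta_K\ge[K:\Q]B^2/64$.
\begin{enumerate}
\item[(a)] $K=\Q(p^{1/d})$ with $d\ge2$ and $p>d$ prime, and
$\max(8,4\log d,8(\log p)/d)\le B\le8\log p$.
\item[(b)] $B$ is any number above an absolute constant, $p$ is any prime large
enough in terms of $B$, and $K$ runs through a suitable infinite family of
fields with $p^{1/2}\le\delta_K\le p^2$.
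\end{enumerate}
\end{theo}

Let us turn to fields of large degree. Golod and Shafarevich \cite{GS}
constructed infinite families with bounded root discriminant. Such fields have
exponentially many elements of bounded height, a phenomenon which lies behind
the recent disproof of the unit distance conjecture (see \cite{Al}).
Theorem~\ref{main} shows that there is no other source of exponential growth.

\begin{coro}\label{golod}
For a family $\mathcal K$ of number fields, the following are equivalent.
\begin{enumerate}
\item[(i)] The root discriminants $\delta_K$, $K\in\mathcal K$, are bounded.
\item[(ii)] There exist $B$ and $\varepsilon>0$ such that every
$K\in\mathcal K$ has at least $e^{\varepsilon[K:\Q]}$ generators of height at
most $B$.
\end{enumerate}
\end{coro}

In fixed degree, the study of $N'_K$ was proposed by Ellenberg \cite{El}, in
order to refine the method of \cite{EV} for bounding $\ell$-torsion in class
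groups. The relevant exponent is
$$f(\ell,d)=\liminf_{[K:\Q]=d}\frac{-\log M_{K,\ell}}{\log|D_K|},
\qquad\text{where}\quad
M_{K,\ell}=\inf_{X\ge1}X^{-1/\ell}\bigl(1+N'_K(X)\bigr).$$
Silverman's inequality gives $f(\ell,d)\ge1/(2\ell(d-1))$. The question that
Ellenberg asked about this count was recently answered by Widmer \cite{W2}. We
determine $f$ up to an absolute constant for all $\ell$ and $d$. In particular,
$f(\ell,d)$ does not tend to $0$ when the degree grows.

\begin{coro}\label{ell}
For all integers $\ell,d\ge2$ we have
$$\frac1{4c_1\,\ell\min(\ell,d)}\le f(\ell,d)\le\frac8{\ell\min(\ell,d)}.$$
\end{coro}

We now come to Siegel's lemma. For a subfield $L$ of $\qb$, let $q_n(L)$ be the
best constant in the inequality
$\Lambda(\overline E,L)\le q_n(L)e^{-\widehat\mu(\overline E)}$ between the
minimum and the slope of a hermitian adelic bundle of dimension $n$ (see
\S\ref{bundles}). Following Gaudron and R\'emond \cite{GR2}, we call $L$ a
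\emph{Siegel field} if all the $q_n(L)$ are finite. They proved that an infinite
extension with the Northcott property is never a Siegel field.

If $L/K$ is a finite extension, restriction of scalars bounds $q_n(L)$ from
above in terms of the constants of $K$ and the relative root discriminant
$\delta_{L/K}$ (defined in \S\ref{relative}). When $L$ is a number field, a power
of the discriminant is known to be necessary, by a construction of Roy and
Thunder \cite{RT1} and by Thunder's Minkowski--Hlawka theorem \cite{Th}. The
latter is an averaging argument, which is not available in infinite degree. We
prove that the discriminant is necessary over every field.

\begin{theo}\label{hlawka}
For every finite extension $L/K$ of subfields of $\qb$ we have
$$\log\delta_{L/K}\le c_2\bigl(1+\log q_4(L)\bigr),\qquad c_2=2\cdot10^6.$$
\end{theo}

The resulting exponent $1/c_2$ is much smaller than the one known for number
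fields, but it suffices to give an obstruction which does not involve the
Northcott property.

\begin{coro}\label{nonsiegel}
Let $k_1,k_2,\ldots$ be an infinite sequence of number fields different from
$\Q$, with pairwise coprime discriminants. Let $k_0$ be any algebraic extension
of $\Q$ which is unramified at all primes dividing these discriminants. Then
the compositum of $k_0,k_1,k_2,\ldots$ is not a Siegel field.
\end{coro}

This applies, for instance, to the field generated by the numbers $p^{1/p}$,
$p$ prime, which has points of arbitrarily small positive height. Our method
does not decide whether the maximal abelian extension of $\Q$ is a Siegel field.

Here is the idea of the proofs. To a set $A$ of embeddings and a number $x$ we
attach the tensor $\bigotimes_{\sigma\in A}(1,\sigma x)$. If such tensors span
the whole space, their determinant is divisible by a large power of the part of
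the discriminant carried by $A$. This is an interpolation determinant in the
manner of Bombieri and Pila \cite{BP}, and the difficulty is to show that it
does not vanish. We do so by constructing, for each $I\subset A$, a number which
is small on most of $I$ and large on most of $A\setminus I$. These numbers come
from the box principle in Theorem~\ref{main}, and from Siegel's lemma in
Theorem~\ref{hlawka}. They only show that the tensors span a large subspace. A
lemma on shattered sets, proved in the appendix, then provides a subset of $A$
on which the determinant is non-zero.

\section{Reminders on heights and discriminants}

We regard $\qb$ as a subfield of $\C$. For a place $v$ of a number field $M$,
the absolute value $|\cdot|_v$ extends the usual one of $\Q_v$, and we put
$n_v=[M_v:\Q_v]/[M:\Q]$. The product formula reads $\sum_vn_v\log|x|_v=0$ for
$x\in M^\times$. We write $\log^+=\max(0,\log)$.

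\subsection{Heights}
For $x\in M$ we have $h(x)=\sum_vn_v\log^+|x|_v$. Replacing $\log^+|x|_v$ by
$\frac12\log(1+|x|_v^2)$ at the archimedean places defines a height $h_2$, with
$h\le h_2\le h+\frac12\log2$. Both are invariant under Galois conjugation. We use
the standard rules $h(xy)\le h(x)+h(y)$, $h(x+y)\le h(x)+h(y)+\log2$ and
$h(1/x)=h(x)$. The last one gives, for $z\in M^\times$,
\begin{equation}\label{liouville}
\sum_{\sigma\colon M\to\C}\log^+\frac1{|\sigma z|}\le[M:\Q]\,h(z).
\end{equation}

\subsection{Hermitian adelic bundles}\label{bundles}
These are needed only in \S\ref{relative}, and our conventions are those of
\cite{GR1}. A hermitian adelic bundle $\overline E$ of dimension $n$ over a
number field $k$ is the space $k^n$ with norms $\|x\|_v=|a_vx|_{2,v}$, where
$(a_v)$ is a point of $\GL_n$ over the ad\`eles of $k$. Here $|\cdot|_{2,v}$ is
the \emph{standard norm}: the hermitian norm if $v\mid\infty$ and the maximum
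norm otherwise. The slope of $\overline E$ is
$$\widehat\mu(\overline E)=-\frac1n\sum_vn_v\log|\det a_v|_v.$$
A non-zero vector $x\in\qb^n$ has a height
$H_{\overline E}(x)=\prod_v\|x\|_v^{n_v}$, computed over any number field
containing $k$ and the coordinates of $x$. It depends only on the line $\qb x$.

For $k\subset L\subset\qb$, the minimum $\Lambda(\overline E,L)$ is the infimum of
$H_{\overline E}$ on $L^n\setminus\{0\}$. The number $q_n(L)\in[1,\infty]$ is the
supremum of $\Lambda(\overline E,L)e^{\widehat\mu(\overline E)}$ over all
$\overline E$ of dimension $n$ over number fields contained in $L$.

\subsection{Distance between two embeddings}\label{dist}
Let $K/k$ be an extension of number fields, let $\Sigma$ be the set of
$k$-embeddings of $K$ into $\qb$, and let $M$ be a number field containing their
images. For distinct $\sigma,\tau\in\Sigma$ and a finite place $v$ of $M$, put
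$$\Delta_v(\sigma,\tau)=\max_{x\in\mathcal O_K}|\sigma x-\tau x|_v,
\qquad
w(\sigma,\tau)=-\sum_{v\nmid\infty}n_v\log\Delta_v(\sigma,\tau)\ge0 .$$
We also put $w(\sigma,\sigma)=0$.

These numbers have the following local description. Fix $v$, and let
$\mathfrak o$ be the valuation ring of the completion of $k$ at $v$. Each
$\sigma\in\Sigma$ induces a prime $\p(\sigma)$ of $K$ and extends to the
corresponding completion. For each such prime $\p$, the valuation ring of $K_\p$
has the form $\mathfrak o[\theta_\p]$ (see \cite[III, \S6]{Se}). Put
$t_\sigma=\sigma\theta_{\p(\sigma)}$. Then
\begin{equation}\label{local}
\Delta_v(\sigma,\tau)=
\begin{cases}|t_\sigma-t_\tau|_v&\text{if }\p(\sigma)=\p(\tau),\\
1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{weights}
For every $\sigma\in\Sigma$ we have
$\sum_{\tau\in\Sigma}w(\sigma,\tau)=\log(\delta_K/\delta_k)$. If $x\in K$ and
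$\sigma x\ne\tau x$, then $w(\sigma,\tau)\le2h_2(x)$.
\end{lemma}

\begin{proof}
The $t_\tau$ with $\p(\tau)=\p$ are the roots of the minimal polynomial $g$ of
$\theta_\p$, and $g'(\theta_\p)$ generates the different $\mathfrak D$ of $K/k$
at $\p$. Hence $\prod_{\tau\ne\sigma}\Delta_v(\sigma,\tau)$ is the $v$-adic
absolute value of $\sigma\mathfrak D$. The first assertion follows, since
$\mathfrak D$ has norm $(\delta_K/\delta_k)^{[K:\Q]}$.

At a finite place we have
$$|\sigma x-\tau x|_v\le
\Delta_v(\sigma,\tau)\max(1,|\sigma x|_v)\max(1,|\tau x|_v).$$
This is clear if $\p(\sigma)\ne\p(\tau)$. Otherwise it holds because $x$ or $1/x$
lies in $\mathfrak o[\theta_{\p(\sigma)}]$. At an archimedean place we have
$|\sigma x-\tau x|_v^2\le(1+|\sigma x|_v^2)(1+|\tau x|_v^2)$. The product formula
gives the second assertion.
\end{proof}

Thus $\Sigma$ is a weighted graph in which every vertex has total weight
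$\log(\delta_K/\delta_k)$. For $A\subset\Sigma$ we write
$$W(A)=\sum_{\sigma\in A}\sum_{\tau\in A}w(\sigma,\tau),\qquad
Q(A)=\sum_{\sigma\in A}\Bigl(\sum_{\tau\in A}w(\sigma,\tau)\Bigr)^2 .$$

\subsection{Integers of bounded house}
The house of an algebraic integer is the largest modulus of its conjugates. An
integer of house at most $R\ge1$ has height at most $\log R$.

\begin{lemma}\label{house}
Let $F$ be a number field of degree $m$ and let $R\ge1$. The number of integers
of $F$ of house at most $R$ lies between $(R/\sqrt{\delta_F})^m$ and $(2R+1)^m$.
At least $24^m$ integers of house at most $48\delta_F$ generate $F$.
\end{lemma}

\begin{proof}
The house extends to a norm on $F\otimes\R$. The volume of the ball of radius
$R/2$, divided by the covolume of $\mathcal O_F$, is $(\pi/2)^{r_2}(R/\sqrt{\delta_F})^m$,
where $r_2$ is the number of complex places. Some translate of this ball contains
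at least that many integers, and subtracting one of them gives the lower bound.
The upper bound holds because the open balls of radius $1/2$ centred at integers
are disjoint.

Now take $R=48\delta_F$. A subfield is determined by the set of embeddings of $F$
which fix it, so there are at most $2^m$ subfields. The proper ones therefore
contain at most $2^m(3R)^{m/2}=(24\sqrt{\delta_F})^m$ of our integers, out of at
least $(48\sqrt{\delta_F})^m$.
\end{proof}

\section{Discriminant and tensor product}\label{tensor}

We keep the notation of \S\ref{dist}. For $A\subset\Sigma$ and $x\in K$, put
$$u_A(x)=\bigotimes_{\sigma\in A}(1,\sigma x)\in(\C^2)^{\otimes A}.$$
The coordinates of this vector are the products $\prod_{\sigma\in J}\sigma x$,
for $J\subset A$.

Let $I\subset A$ and $y\in K$. An \emph{error} of $y$ for the pair $(I,A)$ is an
embedding $\sigma\in I$ with $|\sigma y|>1/32$, or an embedding
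$\sigma\in A\setminus I$ with $|\sigma y|<32$. This part is devoted to the
following result.

\begin{theo}\label{key}
Let $A\subset\Sigma$ have $a$ elements. For each $I\subset A$, let $y_I\in K$
satisfy $h_2(y_I)\le h_0$. Let $b$ be the average, over the $2^a$ subsets $I$, of
the number of errors of $y_I$ for $(I,A)$. Then
$$W(A)\le32\,a\,h_0+4\sqrt{2\,Q(A)\Bigl(\frac a{512}+7b\Bigr)}.$$
\end{theo}

The proof combines an arithmetic lemma with an archimedean one.

\subsection{A determinant}

\begin{lemma}\label{det}
Let $A\subset\Sigma$ have $a$ elements, and let $h_0\ge0$. If the vectors
$u_A(x)$, for $x\in K$ with $h_2(x)\le h_0$, span $(\C^2)^{\otimes A}$, then
$W(A)\le8ah_0$.
\end{lemma}

\begin{proof}
We may assume $a\ge2$. Put $N=2^a$ and choose $x_1,\ldots,x_N\in K$, with
$h_2(x_j)\le h_0$, such that $D=\det(u_A(x_1),\ldots,u_A(x_N))$ is a non-zero
element of $M$. At an archimedean place $v$, Hadamard's inequality gives
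$$|D|_v\le\prod_{j=1}^N\prod_{\sigma\in A}(1+|\sigma x_j|_v^2)^{1/2}.$$

Let $v$ be a finite place. For each $j$ and each $\p$, one of $x_j$ and $1/x_j$
lies in $\mathfrak o[\theta_\p]$. So we can write
$$(1,x_j)=\lambda_{j,\p}\bigl(P_{j,\p}(\theta_\p),R_{j,\p}(\theta_\p)\bigr)$$
with $P_{j,\p},R_{j,\p}\in\mathfrak o[X]$, $\lambda_{j,\p}\in\{1,x_j\}$ and
$|\lambda_{j,\p}|_\p=\max(1,|x_j|_\p)$. Let
$G\in\mathfrak o[(X_\sigma)_{\sigma\in A}]$ be the determinant of the matrix whose
$j$-th column is
$$\bigotimes_{\sigma\in A}
\bigl(P_{j,\p(\sigma)}(X_\sigma),R_{j,\p(\sigma)}(X_\sigma)\bigr).$$
Its rows are indexed by the subsets of $A$, and
$$|D|_v=|G((t_\sigma)_\sigma)|_v\prod_{j=1}^N\prod_{\sigma\in A}\max(1,|\sigma x_j|_v).$$

Suppose that $\sigma\ne\tau$ in $A$ induce the same prime $\p$. For each of the
$N/4$ subsets $J$ of $A\setminus\{\sigma,\tau\}$, subtract the row
$J\cup\{\tau\}$ from the row $J\cup\{\sigma\}$. The $j$-th entry of the new row
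is a multiple of
$$R_{j,\p}(X_\sigma)P_{j,\p}(X_\tau)-P_{j,\p}(X_\sigma)R_{j,\p}(X_\tau),$$
hence of $X_\sigma-X_\tau$. Therefore $(X_\sigma-X_\tau)^{N/4}$ divides $G$. The
polynomial ring over $\mathfrak o$ is factorial, so the product of these powers,
over all such unordered pairs, divides $G$ as well. By \eqref{local},
$$|D|_v\le\prod_{\{\sigma,\tau\}\subset A}\Delta_v(\sigma,\tau)^{N/4}
\prod_{j=1}^N\prod_{\sigma\in A}\max(1,|\sigma x_j|_v).$$
The product formula now gives $0\le Nah_0-\frac N4\cdot\frac12W(A)$.
\end{proof}

\subsection{A lower bound for the rank}

\begin{lemma}\label{rank}
With the data of Theorem~\ref{key}, the vectors $u_A(y_I)$ span a space of
dimension at least $2^a\exp(-a/512-7b)$.
\end{lemma}

\begin{proof}
Let $r$ be this dimension, let $\Pi$ be the orthogonal projection onto the span,
and put $t=2^{-10}$. For $I\subset A$ consider the positive operator
$\Phi_I=\bigotimes_{\sigma\in A}\Phi_{I,\sigma}$, where
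$\Phi_{I,\sigma}=\diag(1,t)$ if $\sigma\in I$ and $\Phi_{I,\sigma}=\diag(t,1)$
otherwise. We have $\sum_I\Phi_I=(1+t)^a\,\mathrm{id}$.

Let $e_{I,\sigma}$ be the unit vector obtained by normalising $(1,\sigma y_I)$.
The number $\langle e_{I,\sigma},\Phi_{I,\sigma}e_{I,\sigma}\rangle$ is always at
least $t$, and it is at least $1/(1+t)$ when $\sigma$ is not an error. The unit
vector $e_I=\bigotimes_\sigma e_{I,\sigma}$ lies in the image of $\Pi$. So, if
$y_I$ has $b(I)$ errors,
$$\tr(\Pi\Phi_I)\ge\langle e_I,\Phi_Ie_I\rangle\ge(1+t)^{-a}t^{b(I)}.$$
Summing over $I$ and using the convexity of the exponential, we find
$(1+t)^ar\ge2^a(1+t)^{-a}t^b$. We conclude with $2\log(1+t)\le1/512$ and
$\log(1/t)\le7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Put $\kappa=a/512+7b$. By Lemma~\ref{rank} and Proposition~\ref{shatter}, there
are at least $2^ae^{-\kappa}$ subsets $A'$ of $A$ such that the vectors
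$u_{A'}(y_I)$ span $(\C^2)^{\otimes A'}$. By Lemma~\ref{det}, each of them
satisfies $W(A')\le8ah_0$. Proposition~\ref{concentration} then gives
$W(A)/4\le8ah_0+\sqrt{2\kappa Q(A)}$.
\end{proof}

We shall use the theorem together with the numerical remark
\begin{equation}\label{num}
\frac1{512}+\frac7{5000}\le\frac1{256}.
\end{equation}

\section{Counting small points}

In this part we prove Theorem~\ref{main}. We take $k=\Q$, so that $\Sigma$ is the
set of all $d$ embeddings of $K=\Q(S)$. We put
$$\nu=10^4,\qquad U=23\nu B.$$

\subsection{The box principle}
A large set $S$ yields numbers which are small at prescribed embeddings and at
few others. The point is that $y_I$ below depends only on $I$, and not on the
set $A$ which will later contain $I$.

\begin{lemma}\label{box}
Let $a\ge1$ be an integer with $|S|\ge e^{3Ua}$. For every $I\subset\Sigma$ with
at most $a$ elements, there exists $y_I\in K$ such that:
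\begin{enumerate}
\item[(i)] $h_2(y_I)\le2U$;
\item[(ii)] at most $a/\nu$ embeddings $\sigma\in I$ satisfy $|\sigma y_I|>1/32$;
\item[(iii)] at most $d/\nu$ embeddings $\sigma\in\Sigma$ satisfy
$|\sigma y_I|<32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in S\setminus\{1,\ldots,\nu\}$. The open discs of radius $1/2$ centred at
$1,\ldots,\nu$ are disjoint. So there is a centre $c$ whose disc contains
$\sigma x$ for at most $a/\nu$ embeddings $\sigma\in I$. The number $\xi=1/(x-c)$
satisfies $|\sigma\xi|\le2$ for all other $\sigma\in I$, and
$h(\xi)\le B+\log2\nu\le B+10$. A given $\xi$ comes from at most $\nu$ values of
$x$, so we obtain at least $|S|/\nu-1$ distinct numbers $\xi$.

Let $m$ be an integer with $32e^U\le m\le33e^U$. Using squares of side
$1/(46m)$, cut the closed disc of centre $0$ and radius $2$ into at most
$(184m)^2$ cells of diameter at most $1/(32m)$. Count the exterior of the disc as
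one more cell. There are then at most $e^{2U+18}$ cells. Since
$|S|/\nu-1>e^{(2U+18)a}$, there are two distinct numbers $\xi,\xi'$ of our list
such that, for each $\sigma\in I$, the points $\sigma\xi$ and $\sigma\xi'$ lie in
the same cell.

Put $z=\xi-\xi'$ and $y_I=mz$. Property (ii) holds by construction. We have
$h(z)\le2B+20+\log2\le23B$, which gives (i). Finally, $|\sigma y_I|<32$ implies
$|\sigma z|<e^{-U}$. By \eqref{liouville}, this happens for at most
$23Bd/U=d/\nu$ embeddings.
\end{proof}

\subsection{A random set of embeddings}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $d\ge2$. Put $\lambda=\log\delta_K$. Since $S$ generates $K$, any
two distinct embeddings differ on some element of $S$. Lemma~\ref{weights}
therefore gives
\begin{equation}\label{light}
w(\sigma,\tau)\le2B+\log2\le3B\quad(\sigma,\tau\in\Sigma),
\qquad\lambda\le3B(d-1).
\end{equation}
Let $a$ be the integer part of $\log|S|/(3U)$, and put
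$$\mu=\frac{a-1}{d-1}\,\lambda .$$
We claim that $\mu\le128U$. To prove this we may assume $\mu>3B$, and so $a\ge2$.
We also have $a<d$. Indeed, otherwise we could apply Lemma~\ref{box} with $d$ in
place of $a$ and with $I=\Sigma$, and then (ii) and (iii) would contradict each
other.

Fix numbers $y_I$ as in Lemma~\ref{box}, for all $I\subset\Sigma$ with $|I|\le a$.
Let $A$ be a uniformly random subset of $\Sigma$ with $a$ elements. Let $b(A)$ be
the average number of errors of the family $(y_I)_{I\subset A}$. We estimate the
three expectations that occur in Theorem~\ref{key}.

Two given distinct embeddings lie in $A$ with probability
$\frac ad\cdot\frac{a-1}{d-1}$. By Lemma~\ref{weights}, this gives
$$\EE\,W(A)=a\mu .$$

Three given distinct embeddings lie in $A$ with probability at most
$\frac ad\bigl(\frac{a-1}{d-1}\bigr)^2$. By \eqref{light} we have
$\sum_\tau w(\sigma,\tau)^2\le3B\lambda$. Expanding the squares in $Q(A)$, we get
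$$\EE\,Q(A)\le a(\mu^2+3B\mu)\le2a\mu^2 .$$

Finally, let $I$ be a uniformly random subset of $A$. Conditionally on $I$, the
set $A\setminus I$ is uniformly distributed among the subsets of
$\Sigma\setminus I$ with $a-|I|$ elements. It thus contains a given
$\sigma\notin I$ with probability $(a-|I|)/(d-|I|)\le a/d$. Properties (ii) and
(iii) give
$$\EE\,b(A)\le\frac a\nu+\frac ad\cdot\frac d\nu=\frac a{5000}.$$

We now take expectations in Theorem~\ref{key}, with $h_0=2U$. By the
Cauchy--Schwarz inequality and \eqref{num},
$$a\mu\le64aU+4\sqrt{2\cdot2a\mu^2\cdot\frac a{256}}=64aU+\frac{a\mu}2 .$$
This proves the claim. Together with \eqref{light}, it yields
$$\lambda\log|S|\le3U(a+1)\lambda=3U\bigl((d-1)\mu+2\lambda\bigr)
\le3U(128U+6B)(d-1)\le385\,U^2d,$$
and $385\,U^2\le3\cdot10^{13}B^2$.
\end{proof}

\begin{rema}
The theorem extends to finite sets $S\subset\mathbf P^n(\qb)$, with $c_1$ replaced
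by $(n+1)c_1$ and with $K$ the compositum of the fields of definition. Indeed,
normalise each point so that one coordinate equals $1$. The coordinates then form
a set $S_1$ of numbers of height at most $B$ which generates $K$, and
$|S|\le|S_1|^{n+1}$.
\end{rema}

\subsection{Consequences}
Inequality \eqref{prim} is Theorem~\ref{main} for the set of generators of height
at most $B=(\log X)/d$.

\begin{proof}[Proof of Corollary~\ref{golod}]
By Lemma~\ref{house}, every number field $K$ has at least $24^{[K:\Q]}$ generators
of height at most $\log(48\delta_K)$. So (i) implies (ii). Conversely, assume (ii)
with $B\ge1$. Theorem~\ref{main} gives $\log\delta_K\le c_1B^2/\varepsilon$ for
every $K\in\mathcal K$.
\end{proof}

\section{Radical extensions}

The examples showing that our bounds are sharp all come from one construction.
Let $F$ be a number field, $n\ge2$ an integer, and $p$ a prime not dividing
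$nD_F$. Put $\theta=p^{1/n}$ and $K=F(\theta)$. The polynomial $X^n-p$ is
Eisenstein at the primes of $F$ above $p$, and its discriminant is
$\pm n^np^{n-1}$. Hence
\begin{equation}\label{pure}
[K:F]=n,\qquad p^{1-1/n}\le\delta_K\le np\,\delta_F .
\end{equation}
For $2\le s\le n$ and $R\ge1$, let $S(s,R)$ be the set of numbers
$\sum_{j=0}^{s-1}a_j\theta^j$, where the $a_j$ are integers of $F$ of house at most
$R$. Distinct families $(a_j)$ give distinct numbers. All of them are algebraic
integers, and
\begin{equation}\label{hS}
h(x)\le\log(sR)+\frac{s-1}n\log p\qquad(x\in S(s,R)).
\end{equation}

\subsection{Optimality}

\begin{prop}\label{example}
Suppose that $B\ge2\log(48\delta_F)$ and that the integer $s$ satisfies
$$2\le s\le\min(n,e^{B/4}),\qquad\frac B8\le\frac{s\log p}n\le\frac B4 .$$
Then $S=S(s,e^{B/2})$ generates $K$, consists of numbers of height at most $B$,
and satisfies $\log|S|\cdot\log\delta_K\ge[K:\Q]B^2/64$.
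\end{prop}

\begin{proof}
The set $S$ contains $\theta$ and, by Lemma~\ref{house}, a generator of $F$. The
bound on heights follows from \eqref{hS}. Since $\sqrt{\delta_F}\le e^{B/4}$,
Lemma~\ref{house} gives $\log|S|\ge s[F:\Q]B/4$. By \eqref{pure} we have
$\log\delta_K\ge\frac12\log p$. Thus
$$\log|S|\cdot\log\delta_K\ge\frac{[K:\Q]B}8\cdot\frac{s\log p}n
\ge\frac{[K:\Q]B^2}{64}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
In case (a), take $F=\Q$ and $n=d$. The number $x=dB/(4\log p)$ lies in $[2,2d]$.
So $s=\min(d,\lfloor x\rfloor)$ lies between $x/2$ and $x$, and it satisfies the
hypotheses of the proposition.

In case (b), let $F$ run through an infinite unramified tower over a fixed number
field \cite{GS}, so that $\delta_F=\delta_0$ is constant. Let
$B\ge2\log(48\delta_0)$, and take $s=2$ and $n=\lceil8(\log p)/B\rceil$. For large
$p$ we have $p\nmid nD_F$ and $n\delta_0\le p$, and the hypotheses of the
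proposition hold. The bounds on $\delta_K$ follow from \eqref{pure}.
\end{proof}

\subsection{Ellenberg's exponent}

\begin{proof}[Proof of Corollary~\ref{ell}]
Let $K$ have degree $d$ and large discriminant. Apply \eqref{prim} with
$X=|D_K|^t$ and $t=1/(2c_1\ell)$. This gives
$$M_{K,\ell}\le2|D_K|^{c_1t^2-t/\ell}=2|D_K|^{-1/(4c_1\ell^2)},$$
so $f(\ell,d)\ge1/(4c_1\ell^2)$. By Lemma~\ref{weights}, every generator $x$ of $K$
satisfies $\log\delta_K\le2(d-1)h_2(x)$. This recovers the bound
$f(\ell,d)\ge1/(2\ell(d-1))$, and the lower bound of the corollary follows.

For the upper bound, take $F=\Q$, $n=d$, a large prime $p$, and
$s=\max(2,\lceil2d/\ell\rceil)\le d$. An element $x=\sum a_j\theta^j$ of $S(s,R)$
with $a_1\ne0$ generates $K$. Indeed, $\theta$ has degree $d$ over the $d$-th
cyclotomic field, so $\sigma\theta=\zeta\theta$ and $\sigma x=x$ imply
$a_1(\zeta-1)=0$.

Let $X\ge p^{2(s-1)}$ and $R=X^{1/(2d)}/s$. By \eqref{hS}, the elements of $S(s,R)$
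have relative height at most $X$. Hence
$$N'_K(X)\ge\lfloor R\rfloor^s\gg_dX^{s/(2d)}\ge X^{1/\ell}.$$
For smaller $X$ we simply use $N'_K(X)\ge0$. We obtain
$M_{K,\ell}\gg_dp^{-2(s-1)/\ell}$, while $|D_K|\ge p^{d-1}$. Since
$s-1\le2d/\min(\ell,d)$, it follows that
$$f(\ell,d)\le\frac{2(s-1)}{\ell(d-1)}\le\frac8{\ell\min(\ell,d)}.\qedhere$$
\end{proof}

\section{Relative Minkowski--Hlawka theorem}\label{relative}

Let $L/K$ be a finite extension of subfields of $\qb$. A \emph{model} of $L/K$ is
an extension of number fields $L_0/K_0$, with $K_0\subset K$ and $L_0\subset L$,
such that the natural map $L_0\otimes_{K_0}K\to L$ is an isomorphism. We define
$$\delta_{L/K}=\inf\delta_{L_0}/\delta_{K_0},$$
where the infimum is over all models. If $K_1$ is a number field between $K_0$ and
$K$, then $L_0K_1/K_1$ is again a model. Its relative discriminant divides that of
$L_0/K_0$, so the quotient does not increase. Any two models coincide after such
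an enlargement. For number fields we recover $\delta_{L/K}=\delta_L/\delta_K$.

To prove Theorem~\ref{hlawka} we may assume that
$$\gamma=1+\log q_4(L)$$
is finite. We adjoin $i=\sqrt{-1}$ in order to have no real places. This is the
only reason for working in dimension $4$ rather than $2$.

\subsection{Numbers of prescribed size}
The following lemma replaces Lemma~\ref{box}. As in the explicit
Minkowski--Hlawka example of \cite{GR1}, we modify the norms above one prime in
order to penalise the vectors with a zero coordinate.

\begin{lemma}\label{siegel}
Let $L_0\subset L$ be a number field and $k=L_0(i)$. Let $P$ be a set of complex
embeddings of $k$, stable under complex conjugation. There exists $y\in L(i)$,
with $h_2(y)\le26003\,\gamma$, which has the following property. Among the complex
embeddings $\sigma$ of $k(y)$, the proportion of those for which
$$\bigl(\sigma|_k\in P\ \text{and}\ |\sigma y|>1/32\bigr)\quad\text{or}\quad
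\bigl(\sigma|_k\notin P\ \text{and}\ |\sigma y|<32\bigr)$$
is at most $1/5000$.
\end{lemma}

\begin{proof}
Let $\rho$ be the proportion of embeddings of $k$ which lie in $P$. If $\rho=1$
take $y=0$, and if $\rho=0$ take $y=32$. Otherwise put $T=26000\,\gamma$, and
choose an integer $s$ such that $u=s\log2$ lies between $2\gamma$ and $3\gamma$.
Define a bundle $\overline E$ on $k^2$ by
$$\|(x_0,x_1)\|_v=\begin{cases}
\bigl(|x_0|_v^2+e^{2T/\rho}|x_1|_v^2\bigr)^{1/2}
 &\text{if $v\mid\infty$ comes from $P$},\\
\bigl(e^{2T/(1-\rho)}|x_0|_v^2+|x_1|_v^2\bigr)^{1/2}
 &\text{at the other archimedean places},\\
\max\bigl(|x_0|_v,\,2^s|x_1-x_0|_v\bigr)&\text{if }v\mid2,
\end{cases}$$
with the standard norm elsewhere. Each of these norms is at least the standard
one, and $\widehat\mu(\overline E)=-T-u/2$.

We first check that
\begin{equation}\label{weil}
\Lambda(\overline E,L(i))\le\sqrt2\,q_4(L)\,e^{-\widehat\mu(\overline E)}.
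\end{equation}
If $i\in L$, apply the definition of $q_4(L)$ to $\overline E\oplus\overline E$ and
keep a non-zero component of the vector obtained.

If $i\notin L$, define a bundle $\overline E'$ on $L_0^2\oplus L_0^2$ as follows.
At a finite place put $\|(\alpha,\beta)\|_v=\max(\|\alpha\|_v,\|\beta\|_v)$, which
makes sense because the finite norms of $\overline E$ are defined over $\Q$. A
complex embedding of $L_0$ has two extensions $\iota_\pm$ to $k$, sending $i$ to
$\pm i$. At this embedding put
$$\|(\alpha,\beta)\|^2=\|\alpha+i\beta\|_{\iota_+}^2+\|\alpha-i\beta\|_{\iota_-}^2 .$$
These norms are compatible with complex conjugation, because $P$ is stable under
it. The map $(\alpha,\beta)\mapsto(\alpha+i\beta,\alpha-i\beta)$ has determinant of
modulus $4$, so
$\widehat\mu(\overline E')=\widehat\mu(\overline E)-\frac12\log2$. The map
$(\alpha,\beta)\mapsto\alpha+i\beta$ from $L^4$ to $L(i)^2$ is injective, and it
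does not increase the norm at any place. This proves \eqref{weil}.

By \eqref{weil} there is a non-zero $x\in L(i)^2$ with
$$\log H_{\overline E}(x)<T+u/2+\gamma .$$
The vectors $(1,0)$ and $(0,1)$ have logarithmic height $T+u\ge T+u/2+\gamma$. So
we may take $x=(1,y)$ with $y\ne0$, and then
$h_2(y)\le\log H_{\overline E}(x)\le26003\,\gamma$.

In $\log H_{\overline E}(1,y)$, the finite places contribute at least $0$. The
archimedean places outside $P$ contribute at least $T$. Each embedding $\sigma$
above $P$ has a non-negative term, which is at least $T-\log32$ when
$|\sigma y|>1/32$. The proportion of embeddings of the latter kind is therefore at
most
$$\frac{u/2+\gamma}{T-\log32}\le\frac{2.5\,\gamma}{25000\,\gamma}=10^{-4}.$$
The vector $(1/y,1)$ has the same height. Exchanging the roles of $P$ and its
complement, we get the same bound for the embeddings outside $P$ with
$|\sigma y|<32$.
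\end{proof}

\subsection{Proof of Theorem~\ref{hlawka}}
Put $d=[L(i):K(i)]$. Choose a model $L_0/K_0$ of $L/K$ which is large enough for
$L_0(i)/K_0(i)$ to be a model of $L(i)/K(i)$. For each complex embedding $\iota$ of
$K_0(i)$, number its extensions to $L_0(i)$ from $1$ to $d$. Since
$\iota\ne\overline\iota$, we can do this so that conjugate embeddings have the same
number. For $I\subset\{1,\ldots,d\}$, apply Lemma~\ref{siegel} to the set of
embeddings whose number lies in $I$. We obtain $y_I\in L(i)$ with
$h_2(y_I)\le h_0=26003\,\gamma$.

Choose a number field $K_1$ between $K_0$ and $K$ such that, with $L_1=L_0K_1$, all
the $y_I$ lie in $L_1(i)$. Each complex embedding $\iota$ of $K_1(i)$ has $d$
extensions to $L_1(i)$, and they are numbered from $1$ to $d$ by restriction to
$L_0(i)$. Count the errors of $y_I$ among these $d$ extensions, as in
\S\ref{tensor}. By Lemma~\ref{siegel}, the average of this count over $\iota$ and
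$I$ is at most $d/5000$. So for some $\iota$, its average $b$ over $I$ is at most
$d/5000$. Heights and discriminants are invariant under automorphisms of $\qb$, so
we may assume that this $\iota$ is the inclusion.

Now apply Theorem~\ref{key} to the extension $L_1(i)/K_1(i)$, with $A=\Sigma$. Put
$\lambda=\log(\delta_{L_1(i)}/\delta_{K_1(i)})$. By Lemma~\ref{weights} we have
$W(\Sigma)=d\lambda$ and $Q(\Sigma)=d\lambda^2$. With \eqref{num} we obtain
$$d\lambda\le32\,d\,h_0+\frac{d\lambda}{\sqrt8},$$
and so $\lambda\le64h_0$. Finally, $\delta_{L_1}\le\delta_{L_1(i)}$ and
$\delta_{K_1(i)}\le2\delta_{K_1}$. Therefore
$$\log\delta_{L/K}\le\log(\delta_{L_1}/\delta_{K_1})\le64h_0+\log2
\le2\cdot10^6\,\gamma .\eqno\square$$

\begin{proof}[Proof of Corollary~\ref{nonsiegel}]
Let $L$ be the compositum and let $J\ge1$. Put $k=k_1\cdots k_J$, and let $K$ be the
compositum of $k_0$ and the $k_j$ with $j>J$. Number fields with coprime
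discriminants are linearly disjoint, and the root discriminant of their
compositum is the product of their root discriminants. So, for every number field
$K_1\subset K$, the extension $kK_1/K_1$ is a model of $L/K$, and
$\delta_{kK_1}/\delta_{K_1}=\delta_k$. Hence
$\delta_{L/K}=\delta_{k_1}\cdots\delta_{k_J}$. By Minkowski's bound, root
discriminants of fields other than $\Q$ are bounded below by a constant greater
than $1$. So this product tends to infinity with $J$, and Theorem~\ref{hlawka}
gives $q_4(L)=\infty$.
\end{proof}

\section{Appendix: shattered sets}

Let $A$ be a set with $a$ elements. We prove the two combinatorial statements used
in \S\ref{tensor}.

\subsection{}
A family $\mathcal F$ of subsets of $A$ \emph{shatters} $A'\subset A$ if every subset
of $A'$ has the form $J\cap A'$ with $J\in\mathcal F$. Pajor's form \cite{Pa} of the
Sauer--Shelah lemma states that $\mathcal F$ shatters at least $|\mathcal F|$ sets.
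We need a version for tensors. The passage through leading monomials is familiar
from the work of Anstee, R\'onyai and Sali \cite{ARS}.

\begin{prop}\label{shatter}
Let $Y\subset\C^A$. Suppose that the vectors $\bigotimes_{\sigma\in A}(1,y_\sigma)$,
for $y\in Y$, span a space of dimension $r$. Then there are at least $r$ subsets
$A'$ of $A$ such that the vectors $\bigotimes_{\sigma\in A'}(1,y_\sigma)$, for
$y\in Y$, span $(\C^2)^{\otimes A'}$.
\end{prop}

\begin{proof}
For $J\subset A$, let $m_J$ be the function $y\mapsto\prod_{\sigma\in J}y_\sigma$ on
$Y$. These functions span a space of dimension $r$. Identify $A$ with
$\{1,\ldots,a\}$, and order its subsets by the value of $\sum_{\sigma\in J}2^\sigma$.
Let $\mathcal F$ be the family of those $J$ for which $m_J$ is not a linear
combination of earlier functions. Then $|\mathcal F|=r$. By Pajor's lemma, it is
enough to show that every set shattered by $\mathcal F$ has the required property.

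Suppose that $A'$ does not have it. Then there is a non-trivial relation
$\sum_{J\subset A'}c_Jm_J=0$. Let $J_0$ be the last index with $c_{J_0}\ne0$. For any
$J_1\subset A\setminus A'$, multiplying the relation by $m_{J_1}$ expresses
$m_{J_0\cup J_1}$ in terms of earlier functions. So no member of $\mathcal F$ meets
$A'$ in $J_0$, and $A'$ is not shattered.
\end{proof}

\subsection{}
Let $w\colon A\times A\to\R_{\ge0}$ be symmetric and zero on the diagonal. Define $W$
and $Q$ as in \S\ref{dist}.

\begin{prop}\label{concentration}
Let $\kappa,w_0\ge0$. If at least $2^ae^{-\kappa}$ subsets $A'$ of $A$ satisfy
$W(A')\le w_0$, then $W(A)/4\le w_0+\sqrt{2\kappa Q(A)}$.
\end{prop}

\begin{proof}
We use McDiarmid's inequality \cite{Mc}. It states that if $Z$ is a function of
independent random variables, and changing the variable of index $\sigma$ changes
$Z$ by at most $c_\sigma$, then for $t>0$
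$$\mathbf P(Z\le\EE Z-t)\le\exp\Bigl(-2t^2\Big/\sum_\sigma c_\sigma^2\Bigr).$$
Take $Z=W(A')$, where $A'$ is a uniformly random subset of $A$. Then
$\EE Z=W(A)/4$, and we may take $c_\sigma=2\sum_{\tau\in A}w(\sigma,\tau)$, so that
$\sum_\sigma c_\sigma^2=4Q(A)$. If $t=W(A)/4-w_0$ is not positive, there is nothing
to prove. Otherwise $Q(A)>0$, and we get $e^{-\kappa}\le\exp(-t^2/(2Q(A)))$, which
is the result.
\end{proof}

\end{document}
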